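\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,geometry,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Pf}{{\rm Pf}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title{\textbf{A Convergent Modular-Invariant Expansion\\ of the Near-Critical Ising Model\\ in a Magnetic Field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I extend the manifestly modular invariant mass expansion of the Ising model on a torus to a joint expansion in mass and magnetic field, where the theory is no longer free. I prove that the series for the partition function converges for all complex values of both couplings, with sharp growth exponents, uniformly in the shape of the torus. One application is an expression for the running central charge including magnetic field.
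\end{abstract}

\tableofcontents

\section{Introduction}

The critical Ising model has two relevant perturbations, temperature and magnetic field. The first gives a mass to a free fermion, so the partition function on a torus remains a sum of four determinants. Berg \cite{Berg} wrote these in terms of the massive Kronecker-Eisenstein series of \cite{BBG}, and obtained a mass expansion whose modular invariance is manifest at every order.

The second perturbation is of a different nature. The spin field is not local with respect to the fermion, and when both couplings are present no exact solution is known. What remains is conformal perturbation theory. Its terms are integrals of critical correlators over more and more points, the thermal ones are ultraviolet divergent, and it is not obvious that the renormalized series defines a function at all.

The purpose of this paper is to show that it does. Every coefficient of the double series can be written in terms of the Green's function of the torus, in a form that makes no reference to a lattice basis. The series converges everywhere. So the partition function of the interacting two-parameter theory is an {\it entire} function of mass and field, and it is modular invariant nonperturbatively in both.

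The idea is to square each correlator before integrating over the positions of the spins. The squares are the weights of a Coulomb gas with two species, charges $\pm1$ for the mass and $\pm1/2$ for the field, which can be controlled by a cluster expansion. Wick's theorem shows that taking the square root again creates no branch points, and the Cauchy-Schwarz inequality then brings us back to the Ising model.

The plan is as follows. Section \ref{def} lists the known facts about the critical theory that are needed, and defines the series. Section \ref{manifest} puts it in invariant form and recovers the zero-field expansion. Section \ref{main} contains the main result, the convergence statement with the bounds \eqref{growth} and \eqref{coeffbound}. Section \ref{finite} applies it to the running central charge in a magnetic field, which was raised as a problem at the end of \cite{Berg}. The longer proofs are in the appendices.

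A few words on earlier work. The zero-field partition function goes back to \cite{FF,SI}, and its modular invariance was also studied from the lattice in \cite{NO}. The developments of massive modular forms in \cite{DMW,BP} concern free fields, and \cite{Kostov} treats integrable models. Convergence of conformal perturbation theory was studied in \cite{CF} for strongly relevant perturbations, which need no renormalization. For the magnetic perturbation at zero mass in the plane, the exponent $16/15$ that appears below was established in \cite{CGN} by probabilistic methods. These need a positive measure, so they do not apply at complex mass. The two-parameter theory on a cylinder was studied numerically in \cite{FZ}.

Closest in method is the work of Park, Virtanen and Webb \cite{PVW}. At zero field, in planar domains, they prove that doubled massive Ising correlators are sine-Gordon correlators, using analyticity in the mass and the expansion of Brydges and Kennedy \cite{BK}. I use the same two tools, doubling and the Brydges-Kennedy expansion. The additional step here is to make the spins a second species of the gas. This gives estimates uniform in their number, so that the magnetic series can be summed. To my knowledge, joint convergence in mass and field has not been shown before.

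\subsection{Invariant couplings and building blocks}

Rescale the torus to unit area: $\cT={\mathbb C}/\Lambda$ with $\Lambda=({\mathbb Z}+\tau{\mathbb Z})/\sqrt{\tau_2}$. A modular transformation of $\tau$ then only rotates $\Lambda$. An expression is manifestly invariant if it is built from $\Lambda$ without choosing a basis or a direction. Let $d(z)$ be the distance from $z$ to $\Lambda$, and $\ell$ the length of the shortest nonzero lattice vector. For $\tau$ in the standard fundamental domain, $\ell^{-2}=\tau_2\geq\sqrt3/2$.

The perturbation is
\be \label{pert}
\exp\Big(m\int_{\cT}\varepsilon\,d^2y+h\int_{\cT}\sigma\,d^2x\Big)\;,
\ee
with $\varepsilon(y)\varepsilon(0)\sim|y|^{-2}$ and $\sigma(x)\sigma(0)\sim|x|^{-1/4}$. So $m$ and $h$ are the physical couplings multiplied by the powers $1/2$ and $15/16$ of the area, and both are invariant. The invariant mass parameter of \cite{Berg} is $\mu=m^2$, and $m>0$ is the low-temperature side.

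The Green's function is the Kronecker-Eisenstein series $E_1$, which in these coordinates reads
\be
G(z)={1\over\pi}\sum_{\omega\in\Lambda\setminus0}{e^{2\pi i\,\im(\omega\bar z)}\over|\omega|^2}
=-\ln\left|{\vartheta_1(\sqrt{\tau_2}\,z,\tau)\over\eta(\tau)}\right|^2+2\pi(\im z)^2\;.
\ee
The second form is Kronecker's limit formula. It shows that $e^{-G}$ is real analytic and vanishes only on $\Lambda$, with
\be \label{kappa}
e^{-G(z)}=\kappa^2|z|^2\big(1+O(|z|^2)\big)\;,\qquad \kappa=2\pi\sqrt{\tau_2}\,|\eta(\tau)|^2\;.
\ee
Multiplying the theta series by its conjugate and Poisson resumming one index gives the familiar winding sum
\be \label{winding}
e^{-G(z)}={\sqrt2\,\pi\over\kappa}\sum_{\omega\in\Lambda}\pm\, e^{-\pi|\omega|^2/2}\,e^{2\pi i\,\im(\omega\bar z)}\;,
\ee
with the plus sign precisely for $\omega\in2\Lambda$. The four spin structures are labelled by the half-periods $\nu\in{1\over2}\Lambda/\Lambda$, where $\nu=0$ is the periodic one.

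Throughout, $c$ denotes a positive numerical constant that may change from line to line. It never depends on $\Lambda$, on the couplings or on the order in perturbation theory.

\section{Mass and magnetic deformation}
\label{def}

\subsection{Critical correlators}
\label{inputs}

Take $n$ spins at $x=(x_1,\ldots,x_n)$ and $k$ energy operators at $y=(y_1,\ldots,y_k)$, all at distinct points. Correlators with odd $n$ vanish. For even $n$, the unnormalized correlator is a sum over spin structures,
\be
Z_{\rm crit}\,\langle\sigma(x_1)\cdots\sigma(x_n)\,\varepsilon(y_1)\cdots\varepsilon(y_k)\rangle={1\over2}\sum_\nu C_\nu(x;y)\;.
\ee
Write $z_i$ for all $n+k$ points. Give charges $q_i=\pm1/2$ to the spins and $q_i=\pm1$ to the energy operators, and define
\be \label{B}
B_\nu(x;y)=2^{-n/2}\sum_{\sum q_i=0}e^{-G(\nu+\sum q_iz_i)}\prod_i\kappa^{q_i^2}\prod_{i<j}e^{-q_iq_jG(z_i-z_j)}\;.
\ee
For $k=0$ I drop the argument $y$. Shifting one $x_i$ by $\omega\in\Lambda$ shifts $\nu$ by $\omega/2$, so sums over $\nu$ are single-valued on the torus. For an individual $\nu$, the $x_i$ are kept in a fixed fundamental parallelogram.

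I use the following two facts. They go back to \cite{DSZ}, and the correlators have been derived rigorously as scaling limits of the lattice model in \cite{IKT,BI}.

\medskip\noindent
{\it (i) Spin correlators.} We have $C_\nu(x)=B_\nu(x)^{1/2}$. Energy operators are obtained from the operator product expansion, for small $a>0$,
\be \label{OPE}
\sigma(y+a)\sigma(y-a)=(2a)^{-1/4}\big(1+a\,\varepsilon(y)+O(a^2)\big)\;.
\ee

\noindent
{\it (ii) Wick's theorem.} Write $\varepsilon=\chi_1\chi_2$ with $\chi_1=\psi$ and $\chi_2=i\bar\psi$. If $C_\nu(x)\neq0$, then
\be \label{wick}
C_\nu(x;y)=C_\nu(x)\,\Pf\big[A_{ab}(y_i,y_j)\big]\;,
\ee
where $A_{ab}(y,y')=-A_{ba}(y',y)$ is the normalized two-point function of $\chi_a,\chi_b$ in the presence of the spins, and the diagonal of the $2k\times2k$ matrix is zero. It is holomorphic in the position of $\chi_1$ and antiholomorphic in that of $\chi_2$. It changes sign around each $x_i$, and diverges there at most like an inverse square root. At $y=y'$, $A_{11}=-\overline{A_{22}}$ has the pole $1/(y-y')$ and $A_{12}$ is regular.

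\medskip
Note that $B_\nu(x)>0$ for $n\geq2$. Exchanging opposite charges at $x_1$ and $x_2$ shifts the argument of the first factor in \eqref{B} by $\pm(x_1-x_2)\notin\Lambda$, so these two terms cannot both vanish. The only case left out of \eqref{wick} is therefore $n=0$, $\nu=0$, where each $\chi_a$ has a constant zero mode. There, Wick's theorem with the two zero modes saturated reads
\be \label{zeromode}
C_0(\emptyset;y)=\Pf A^{(1)}-\Pf A^{(0)}\;,\qquad A^{(\xi)}_{11}=-\overline{A^{(\xi)}_{22}}=-\partial G(y-y')\;,\quad A^{(\xi)}_{12}=\xi\kappa\;.
\ee
The Pfaffian is of first degree in $\xi$, and the difference picks out the linear term.

\subsection{The perturbation series}

The identity operator in $\varepsilon\times\varepsilon$ gives a logarithmic divergence, which renormalizes the vacuum energy. To remove it in an invariant way, let
\be
w(y)=\sum_{\omega\in\Lambda}{e^{-2\pi|y+\omega|^2}\over|y+\omega|^2}
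\ee
and multiply \eqref{pert} by $\exp(-{1\over2}m^2\int w)$. With a short-distance cutoff $\delta$, the exponent is $\pi m^2(\ln\delta+{\rm const})$. This is the usual counterterm, and it does not depend on the shape of the torus. It can be applied directly to the integrands, with no cutoff:
\be \label{sub}
\widehat C_\nu(x;y)=\sum_P\prod_{\{i,j\}\in P}\big(-w(y_i-y_j)\big)\,C_\nu(x;y_{\rm unpaired})\;,
\ee
where $P$ runs over all sets of disjoint pairs in $\{1,\ldots,k\}$, including the empty set. The partition function is
\be \label{Z}
Z(m,h;\tau)=\sum_{k,n\geq0}Z_{k,n}\,m^kh^n\;,\qquad
Z_{k,n}={1\over2\,k!\,n!}\int_{\cT^n}\!d^{2n}x\sum_\nu\int_{\cT^k}\!d^{2k}y\;\widehat C_\nu(x;y)\;,
\ee
where the $y$ integrals are performed first. Adding an integrable function $w'(y,y')$ to $w$ just multiplies $Z$ by $\exp(-{1\over2}m^2\iint w')$, which is the usual scheme dependence.

As in \cite{SI,Berg}, the discussion takes place in the continuum theory, and \eqref{Z} is its definition. At this point it is a formal series.

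\section{Making modular invariance manifest}
\label{manifest}

\subsection{The square of a correlator}

Let $n\geq2$, and apply (i) to the $n+2k$ spins at $x_i$ and $y_j\pm a_j$. In \eqref{B}, consider the pair at $y_j\pm a_j$ together with its share $1/2$ of the prefactor. By \eqref{kappa}, the two assignments with opposite charges together contribute $(2a_j)^{-1/2}(1+O(a_j^2))$. There is no linear term, because $a_j\to-a_j$ exchanges them. Each assignment with equal charges gives a charge $\pm1$ at $y_j$ with weight
\be
{\textstyle{1\over2}}\,\kappa^{1/2}(2\kappa a_j)^{1/2}\big(1+O(a_j^2)\big)=(2a_j)^{-1/2}\,a_j\,\kappa\,\big(1+O(a_j^2)\big)\;.
\ee
So after multiplication by $\prod_j(2a_j)^{1/2}$ we have an analytic function of the $a_j$, positive at the origin, in which the coefficient of $a_1\cdots a_k$ is $B_\nu(x;y)$. Comparing with the square of \eqref{OPE},
\be \label{square}
B_\nu(x;y)=\sum_{S\subset\{1,\ldots,k\}}C_\nu(x;y_S)\,C_\nu(x;y_{S^c})\;.
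\ee
Fusing the last two spins to the identity gives the same relation for $n=0$. This is the standard bosonization of two Ising copies, here with all normalizations fixed.

Define $\widehat B_\nu$ from $B_\nu$ as in \eqref{sub}, but with $2w$ in place of $w$. Each subtracted pair can be assigned to either factor in \eqref{square}, so
\be \label{squarehat}
\widehat B_\nu(x;y)=\sum_S\widehat C_\nu(x;y_S)\,\widehat C_\nu(x;y_{S^c})\;.
\ee
For $n\geq2$ this is solved by the chain rule for a square root:
\be \label{closed}
\widehat C_\nu(x;y)=\sum_{\cP}{\Gamma({3\over2})\over\Gamma({3\over2}-|\cP|)}\;B_\nu(x)^{{1\over2}-|\cP|}\prod_{S\in\cP}\widehat B_\nu(x;y_S)\;,
\ee
where $\cP$ runs over partitions of $\{1,\ldots,k\}$ into $|\cP|$ nonempty blocks. The only ingredients in \eqref{Z} and \eqref{closed} are $G$, $\kappa$, $w$, integration over $\cT$, and the sum over all half-periods. Each of these coefficients is therefore manifestly modular invariant. The same is true for $n=0$, as we see next.

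\subsection{Example: zero field}

For $n=0$ the propagators are diagonal in momentum space, with modulus $1/|p|$ for nonzero $p\in\Lambda+\nu$. Wick's theorem gives the classical result $Z(m,0)={1\over2}\sum_\nu D_\nu$, in the form
\be \label{D}
D_\nu=d_\nu\exp\Big({1\over2}\sum_{j\geq1}{(-1)^{j+1}\over j}\,e_j(\nu)\,\mu^j\Big)\;,\qquad
d_\nu=\begin{cases}e^{-G(\nu)/2}&\nu\neq0\\ \kappa\,m&\nu=0\;.\end{cases}
\ee
For $j\geq2$, $e_j(\nu)=\sum_{p\neq0}|p|^{-2j}$ is $\pi^j$ times the Eisenstein series $\widetilde E_j$ of \cite{Berg}. The subtraction only affects $j=1$. The Fourier transform of $e^{-\pi|y|^2}/y$ has modulus $(1-e^{-\pi|p|^2})/|p|$, so Parseval's identity gives
\be
e_1(\nu)=\lim_{X\to\infty}\Big(\sum_{0<|p|<X}|p|^{-2}-\pi\ln{\pi e^\gamma X^2\over2}\Big)\;,
\ee
with $\gamma$ the Euler-Mascheroni constant. For ${\rm Re}\,m>0$, Poisson summation of $\ln(1+\mu/|p|^2)$ turns \eqref{D} into
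\be \label{Bessel}
\ln D_\nu={\pi\mu\over2}\Big(1-\ln{\pi e^\gamma\mu\over2}\Big)-m\sum_{\omega\neq0}{K_1(2\pi m|\omega|)\over|\omega|}\,e^{2\pi i\,\im(\omega\bar\nu)}\;.
\ee
The last term is $-{1\over2}{\mathcal E}_{1,\mu}(\nu)$, with ${\mathcal E}_{1,\mu}$ the massive Kronecker-Eisenstein series. So we have recovered the building blocks of \cite{Berg}, and the bulk term in \eqref{Bessel} cancels the $\mu\ln\mu$ in their expansion. The expansion of $\ln Z$ in \cite{Berg} keeps the three sectors $\nu\neq0$. Here $D_0$ is kept as well. It supplies the odd powers of $m$, the first of which appears in \cite{SI}.

\subsection{Example: the susceptibility}

For two spins, the sum over $\nu$ and the integral over $x_1-x_2$ combine into a single integral over $z=\nu+(x_1-x_2)/2\in\cT$, with Jacobian 4. The lowest coefficients are then
\begin{align}
Z_{0,0}&={1\over2}\sum_{\nu\neq0}e^{-G(\nu)/2}\;,\qquad Z_{1,0}={\kappa\over2}\;,\qquad
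Z_{0,2}=\kappa^{1/4}\int_{\cT}d^2z\;e^{{1\over8}G(2z)-{1\over2}G(z)}\;,\\
Z_{1,2}&={\kappa^{5/4}\over2}\int_{\cT^2}d^2z\,d^2y\;e^{{1\over2}G(z)-{3\over8}G(2z)+{1\over2}G(y+z)+{1\over2}G(y-z)-G(y)}\;.
\end{align}
To first order in $m$, the zero-field susceptibility is $2(Z_{0,2}+mZ_{1,2})/(Z_{0,0}+mZ_{1,0})$.

\section{Convergence of the invariant expansion}
\label{main}

Here is the main result.

\medskip\noindent
{\it For every torus, all the coefficients in \eqref{Z} are finite, and the series converges absolutely for all $(m,h)\in{\mathbb C}^2$. Its sum is a modular invariant entire function that satisfies}
\be \label{growth}
\ln|Z(m,h;\tau)|\;\leq\;\pi|m|^2\ln|m|+c\,\big(\ell^{-2}+|m|^2+|h|^{16/15}\big)\;.
\ee
{\it The coefficients satisfy}
\be \label{coeffbound}
|Z_{k,n}|\;\leq\;e^{c(\ell^{-2}+k+n)}\left({\ln(k+2)\over k}\right)^{k/2}n^{-15n/16}\;,
\ee
{\it where a factor with vanishing exponent is read as 1. Neither the constant $\pi$ nor the exponents of $\ell^{-1}$ and $|h|$ in \eqref{growth} can be lowered.}

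\subsection{Two estimates}

For later use, allow the couplings to be bounded complex functions $m(y)$ and $h(x)$. At fixed spin positions, define
\be \label{F}
F_\nu(x;m)=\sum_k{1\over k!}\int d^{2k}y\;\widehat C_\nu(x;y)\prod_jm(y_j)\;,\qquad
\beta_\nu(x,M)=\sum_k{M^k\over k!}\int d^{2k}y\;\big|\widehat B_\nu(x;y)\big|\;.
\ee

The first estimate is bosonic, and is proven in appendix \ref{gas}. There is a numerical constant $c_0>0$ such that if
\be \label{range}
0<t\leq\ell^2/4\;,\qquad 0\leq M\leq c_0\,t^{-1/2}\;,\qquad r=c_0\,t^{-7/8}\;,
\ee
then
\be \label{gasbound}
\sum_{n\ {\rm even}}{r^n\over n!}\int d^{2n}x\;\beta_\nu(x,M)\;\leq\;\exp\Big(\pi M^2\ln{1\over t}+{c\over t}\Big)\;.
\ee
The auxiliary length $\sqrt t$ is at our disposal, so $M$ can be as large as we like.

The second is fermionic, and is proven in appendix \ref{pfaff}. For any distinct $x_1,\ldots,x_n$, the function $\widehat C_\nu(x;y)$ is absolutely integrable in $y$, and
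\be \label{entire}
\mbox{\it the power series in $\zeta$ for $F_\nu(x;\zeta m)$ has infinite radius of convergence.}
\ee

Neither is enough by itself. The bound \eqref{gasbound} is uniform in $n$, but it only controls the square of $F_\nu$, and a square root could have branch points. The statement \eqref{entire} excludes these, but says nothing about the dependence on $x$ or $n$.

\subsection{Summing the series}

By \eqref{squarehat} and \eqref{entire}, $F_\nu^2$ is the first series in \eqref{F} with $\widehat B_\nu$ in place of $\widehat C_\nu$. Hence
\be \label{Fbound}
|F_\nu(x;m)|\leq\beta_\nu(x,M)^{1/2}\qquad\mbox{if }\;|m(y)|\leq M\;.
\ee
By Cauchy's estimate on the circle $|\zeta|=1$, each term in the series for $F_\nu$ obeys the same bound. Since the torus has unit area, the Cauchy-Schwarz inequality and \eqref{gasbound} give
\be \label{CS}
{1\over n!}\int d^{2n}x\;\beta_\nu^{1/2}\;\leq\;{1\over n!}\Big(\int d^{2n}x\;\beta_\nu\Big)^{1/2}\leq\;{r^{-n/2}\over\sqrt{n!}}\,\exp\Big({\pi\over2}M^2\ln{1\over t}+{c\over t}\Big)\;.
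\ee
So $|Z_{k,n}|M^k$ is at most twice the right-hand side. Taking $M>|m|$, the sum over $k$ converges geometrically. The sum over $n$ converges for every $h$, thanks to the factor $1/\sqrt{n!}$ that was gained by taking the square root. This proves absolute convergence. It applies without change to bounded position-dependent couplings, so also correlators of smeared $\sigma$ and $\varepsilon$, multiplied by $Z$, are entire.

For the growth, sum over $k$ first, and use \eqref{Fbound} and \eqref{CS} with $M=|m|$. Since $\sum_na^n/\sqrt{n!}\leq\sqrt2\,e^{a^2}$, again by Cauchy-Schwarz,
\be
\ln|Z|\leq{\pi\over2}|m|^2\ln{1\over t}+{c\over t}+{|h|^2t^{7/8}\over c_0}\;.
\ee
Let $R=\ell^{-2}+|m|^2+|h|^{16/15}$, and choose $1/t=\max(4,c_0^{-2})R$, which satisfies \eqref{range}. Then $|h|^2t^{7/8}\leq R^{15/8-7/8}=R$, and also $|m|^2\ln(R/|m|^2)\leq R$. This gives \eqref{growth}. Cauchy's estimate on the circles $|m|^2=k/\ln(k+2)$ and $|h|=n^{15/16}$ gives \eqref{coeffbound}.

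\subsection{Sharpness}

At the critical point $\ln Z\sim\pi\tau_2/12$ as $\tau_2\to\infty$, so the term $\ell^{-2}$ is needed. Along a ray $\arg m=\theta$ with $|\theta|<\pi/2$, the Bessel functions in \eqref{Bessel} decay, and
\be
\ln|Z(m,0)|=-\pi\cos(2\theta)\,|m|^2\ln|m|+O(|m|^2)\;.
\ee
Letting $\theta$ approach $\pi/2$ shows that the constant $\pi$ is optimal. Finally, appendix \ref{lower} shows that $Z_{0,n}\geq e^{-O(n)}n^{-15n/16}$ for infinitely many $n$. So $Z(0,h)$ has order exactly $16/15$, which completes the proof.

This also settles the status of the free energy. Since $Z_{0,0}>0$, the double series for $\ln Z$ converges near the critical point, and its coefficients beyond the constant term are polynomials in the invariants $Z_{k,n}/Z_{0,0}$. It does not converge everywhere, on either axis. An entire function of finite order without zeros is the exponential of a polynomial, and the growth just found rules that out for both $Z(m,0)$ and $Z(0,h)$. Away from criticality it is therefore $Z$ that should be expanded.

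To summarize, eq.\ \eqref{Z} with eqs.\ \eqref{closed} and \eqref{D} gives the partition function at any mass and any field. Every truncation is exactly modular invariant, and its error is controlled by eq.\ \eqref{coeffbound}.

\section{Finite-size effects and the running central charge}
\label{finite}

Now consider a cylinder of circumference 1, and in this section let $m$ and $h$ be the couplings in units of the circumference. Closing the cylinder at height $L$ gives
\be \label{ZL}
Z_L(m,h)=L^{\pi m^2L/2}\;Z\big(mL^{1/2},\,hL^{15/16};\,iL\big)\;.
\ee
The prefactor moves the renormalization scale from the square root of the area to the circumference. The running central charge of \cite{SI,Berg} is the large-$L$ limit of $\ln Z_L/(2\pi L)$, which equals $1/24$ at criticality. Define
\be \label{Xi}
\Xi(\zeta;m,h)=\exp\Big(-\sum_{L=2}^\infty Z_L(m,h)\,{\zeta^L\over L}\Big)\;.
\ee
I will show the following.

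\medskip\noindent
{\it The Taylor series of $\Xi$ converges on all of ${\mathbb C}^3$. If $\zeta_0(m,h)$ is a zero of smallest modulus, then}
\be \label{Ceff}
C_{\rm eff}(m,h)=-{1\over2\pi}\ln\zeta_0(m,h)\qquad\mbox{\it satisfies}\qquad
\limsup_{L\to\infty}{\ln|Z_L|\over2\pi L}={\rm Re}\,C_{\rm eff}\;,
\ee
{\it where $L$ runs over integers, and $\zeta_0=\infty$ if there is no zero. For any $0<\delta<\pi/4$ there is a complex neighborhood of $m=h=0$ in which $C_{\rm eff}$ is holomorphic and, uniformly,}
\be \label{fss}
\ln Z_L=2\pi L\,C_{\rm eff}(m,h)+O(e^{-\delta L})\;.
\ee

By \eqref{fss}, the Taylor coefficients of $C_{\rm eff}$ are the limits of those of $\ln Z_L/(2\pi L)$. In other words, the usual double perturbation series on the cylinder has a nonzero radius of convergence.

The proof uses one more standard property of the critical theory, the operator formalism. A torus correlator is the trace of the height-ordered product of the Hermitian fields $\sigma$ and $\varepsilon$, separated by propagators $e^{-sH_0}$ with $H_0=2\pi(L_0+\bar L_0-1/24)$.

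For insertions at distinct heights inside a slab of height 1, let ${\mathcal O}(x;y)$ be this ordered product across the slab. Here $n$ may be odd. The inner product $\Tr{\mathcal O}(x;y)^\dagger{\mathcal O}(x';y')$ is a correlator on the torus with $L=2$, with the unprimed points reflected into the second slab. In particular ${\mathcal O}$ is a Hilbert-Schmidt operator. Define $\widehat{\mathcal O}$ as in \eqref{sub}, with $w$ replaced by the inverse square of the distance on the cylinder.

On a torus made of $L\geq2$ slabs, this subtracts only pairs that lie in the same slab. But $|y-y'|^{-2}$ is integrable when $y$ and $y'$ are on opposite sides of a line, so the subtraction differs from the rescaled $w$ by an integrable function. Integrated over separations larger than a small $a$, the rescaled $w$ gives $L(2\pi\ln(\sqrt L/a)+{\rm const})$, and the slab subtraction gives $L(2\pi\ln(1/a)+{\rm const})$. So the change of scheme multiplies $Z$ by the prefactor in \eqref{ZL}, times $e^{c_*m^2L}$ for some real constant $c_*$.

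Now set
\be
\sT(m,h)=e^{-c_*m^2}\sum_{k,n}\sT_{k,n}\,m^kh^n\;,\qquad
\sT_{k,n}={1\over k!\,n!}\int d^{2n}x\int d^{2k}y\;\widehat{\mathcal O}(x;y)\;.
\ee
Each of the two integrals is defined as a Hilbert-Schmidt limit over an increasing sequence of sets on which the integrand is bounded in norm. To see that the limits exist, note that the squared norm of the integral over a set $Y$ is the integral of a two-slab correlator over $Y\times Y$. For the $y$ integral this correlator is absolutely integrable by appendix \ref{pfaff}. For the $x$ integral it is absolutely integrable by \eqref{Fbound} and \eqref{CS}, applied with independent masses in the two slabs. So both sequences are Cauchy.

The same identity shows that $\Tr\sT_{k,n}^\dagger\sT_{k,n}$ is the coefficient of $m_1^kh_1^nm_2^kh_2^n$ in the two-slab partition function with couplings $(m_1,h_1)$ and $(m_2,h_2)$. That function is entire by section \ref{main}, so these coefficients decay faster than any exponential. Hence $\sT$ is an entire function with values in the Hilbert-Schmidt operators. The trace of a product of two or more such operators is continuous in each factor, so comparing coefficients gives
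\be
\Tr\sT^L=Z_L\;,\qquad L=2,3,\ldots
\ee
This identifies $\Xi$ as the regularized determinant $\det_2(1-\zeta\sT)$, which is entire, with zeros at the inverse eigenvalues of $\sT$ (\cite{Simon}, Ch.\ 9). The series in the exponent of \eqref{Xi} therefore has radius of convergence $|\zeta_0|$, which is \eqref{Ceff}.

Finally, $\sT(0,0)=e^{-H_0}$ has the simple largest eigenvalue $e^{\pi/12}$, and the next one is smaller by a factor $e^{-\pi/4}$. An isolated simple eigenvalue depends holomorphically on the couplings \cite{Kato}, and for small couplings all other eigenvalues remain smaller in modulus by a factor $e^{-\delta}$. The sum of their squared moduli is at most $\Tr\sT^\dagger\sT$. This gives \eqref{fss}.

\section{Outlook: zeros and the lattice}

Since $\Xi$ is entire, the Weierstrass preparation theorem says that the finite-volume energy levels, as long as they stay finite, can only have algebraic branch points, located where levels collide. It would be interesting to follow the collision of the lowest two at imaginary $h$ to large volume, where it should approach the Lee-Yang edge \cite{FZ}. The estimates here do not locate it.

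The individual correlators in section \ref{inputs} are known to be limits of lattice correlators. I have not shown that the lattice limit commutes with the integrals and sums in \eqref{Z}. That would require lattice versions of the two estimates, and it would carry the Lee-Yang theorem over to $Z(m,h;\tau)$ at real $m$.

\appendix

\section{The two-species Coulomb gas}
\label{gas}

This appendix proves \eqref{gasbound}. The flow equation is that of Brydges and Kennedy \cite{BK}, and the special treatment of neutral pairs follows the idea used for the sine-Gordon model in \cite{BK,BB}. Throughout, $t\leq\ell^2/4$.

\subsection{Short and long distances}

Let $g_s$ be $4\pi$ times the heat kernel of the torus,
\be
g_s(z)={1\over s}\sum_\omega e^{-|z+\omega|^2/4s}=4\pi\sum_\omega e^{-4\pi^2s|\omega|^2}e^{2\pi i\,\im(\omega\bar z)}\;.
\ee
It is positive and positive definite. Unfolding the first sum gives the $L^1(\cT)$ bounds
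\be \label{gnorm}
\|g_s\|_1=4\pi\;,\qquad\|\nabla g_s\|_1\leq c\,s^{-1/2}\;,\qquad\|\nabla\nabla g_s\|_1\leq c\,s^{-1}\;.
\ee
Since the lattice points are at least $2\sqrt t$ apart, we also have $g_t(0)\leq c/t$. Split the Green's function as
\be
G=U_t+V_t-4\pi t\;,\qquad U_t=\int_0^tg_s\,ds\;,\qquad V_t=\int_t^\infty(g_s-4\pi)\,ds\;.
\ee
The smooth part $V_t$ is the covariance of a real Gaussian field $\varphi$ on $\cT$. For a set $I$ of charges, define
\be
W_t(I)=\prod_{i\in I}\lambda_t^{q_i^2/2}\prod_{i<j}e^{-q_iq_jU_t(z_i-z_j)}\;,\qquad
\lambda_t=\kappa^2e^{V_t(0)-4\pi t}=\lim_{z\to0}{e^{-U_t(z)}\over|z|^2}\;.
\ee
For a neutral configuration, the two products in \eqref{B} equal $W_t\,{\mathbb E}\,e^{i\sum q_i\varphi(z_i)}$. Impose neutrality by averaging over a constant $\alpha$, uniform in $[0,4\pi)$, and insert \eqref{winding} for the first factor:
\be \label{gauss}
B_\nu(x;y)=2^{-n/2}{\sqrt2\,\pi\over\kappa}\sum_\omega\pm\,e^{-\pi|\omega|^2/2}\;{\mathbb E}\sum_qW_t\;e^{i\sum q_i\Phi(z_i)}\;.
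\ee
Here $\Phi(z)=\alpha+\varphi(z)+2\pi\,\im(\omega\bar z)$ is real, the sign depends on $\omega$ and $\nu$, and the sum over charges is unrestricted.

\subsection{Clusters}

Define connected functions by $W_t(I)=\sum_{\cP}\prod_{J\in\cP}u_t(J)$, summed over partitions of $I$. Call $I$ a {\it dipole} if it consists of just two charges, $+1$ and $-1$. For a dipole with separation $z$, $u_t$ equals $b_t(z)=\lambda_t(e^{U_t(z)}-1)\geq0$, which is not integrable.

To estimate it, choose $z$ with $|z|=d(z)=d$. Then $U_t(z)=\Gamma(0,d^2/4t)+Q_t(z)$, where $\Gamma(0,v)=\int_v^\infty e^{-s}ds/s$, and $Q_t\geq0$ is the sum over the images $\omega\neq0$. These obey $|z+\omega|\geq\max(d,|\omega|/2)\geq\sqrt t$. Since $\Gamma(0,v)\leq e^{-v}/v$ and $\sum_\omega e^{-|\omega|^2/32t}\leq c$, we find $Q_t\leq c\,e^{-d^2/8t}$ and $|\nabla Q_t|\leq c/\sqrt t$. With $\Gamma(0,v)=-\gamma-\ln v+O(v)$, it follows that $\lambda_t=e^{\gamma-Q_t(0)}/4t\leq1/t$, and that
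\be
\Big|b_t-{1\over d^2}\Big|\leq{c\over d\sqrt t}\quad(d\leq\sqrt t)\;,\qquad\quad b_t\leq{c\over t}\,e^{-d^2/8t}\quad(d\geq\sqrt t)\;.
\ee
Integrating, and unfolding the sum that defines $w$,
\be \label{dipole}
\int_{\cT}b_t\,d\leq c\sqrt t\;,\qquad\int_{\cT}b_t\,d^2\leq c\,t\;,\qquad\int_{\cT}|b_t-w|\leq\pi\ln{1\over t}+c\;.
\ee

Let $\|u_t(I)\|$ be the integral of $|u_t(I)|$ over all positions, except that for a dipole we include the weight $d(z)/\sqrt t$. The claim is that for a numerical constant $c_1\geq1$,
\be \label{tree}
\|u_t(I)\|\leq N^{N-2}c_1^{N-1}\,t^{\Delta(I)-1}\;,\qquad N=|I|\;,\quad\Delta(I)=\sum_{i\in I}\big(1-{\textstyle{1\over2}}q_i^2\big)\;.
\ee
Each spin contributes $7/8$ to $\Delta$, and each energy operator $1/2$.

For $N=1$ this is $\lambda_t\leq1/t$. For a dipole it is the first bound in \eqref{dipole}. For two equal unit charges, $|u_t|=\lambda_t(1-e^{-U_t})\leq U_t/t$, whose integral is $4\pi$. In all remaining cases $\Delta(I)-1\geq N/6$, and we use induction on $N$.

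Write $g_t(J,J')=\sum_{i\in J,j\in J'}q_iq_jg_t(z_i-z_j)$. Since $\partial_t\ln\lambda_t=-g_t(0)$, we have $\partial_tW_t(I)=-{1\over2}g_t(I,I)W_t(I)$. Separating the terms within a block from those that join two blocks gives
\be
\partial_tu_t(I)=-{1\over2}g_t(I,I)\,u_t(I)-{1\over2}\sum_{J\sqcup J'=I}g_t(J,J')\,u_t(J)\,u_t(J')\;,
\ee
with a sum over ordered pairs of nonempty sets. At distinct points $U_t$ vanishes faster than any power as $t\to0$, so $u_t(I)\to0$ for $N\geq2$. Also $g_t(I,I)\geq0$, so the first term only damps the solution. Therefore
\be \label{duhamel}
|u_t(I)|\leq{1\over2}\int_0^tds\sum_{J\sqcup J'=I}|g_s(J,J')|\,|u_s(J)|\,|u_s(J')|\;.
\ee

Integrate first over a rigid translation of $J'$, which leaves both factors $u_s$ unchanged. By \eqref{gnorm} this gives at most $c\,|J||J'|$. If $J$ is a dipole with separation $z$, the sum over its two charges is a difference of two translates of $g_s$, and \eqref{gnorm} gives an extra factor $d(z)/\sqrt s$. The same holds for $J'$, and if both are dipoles the second derivative gives both factors. These are exactly the weights in the norm. So the integral of each summand in \eqref{duhamel} is at most $c_2|J||J'|\,\|u_s(J)\|\,\|u_s(J')\|$, with $c_2$ a numerical constant.

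Insert \eqref{tree} for $J$ and $J'$, and use the identity that counts labelled trees with a marked oriented edge,
\be
\sum_{j=1}^{N-1}\binom Nj\,j^{j-1}(N-j)^{N-j-1}=2(N-1)N^{N-2}\;.
\ee
The result is
\be
\|u_t(I)\|\leq c_2\,c_1^{N-2}\,{N-1\over\Delta(I)-1}\,N^{N-2}\,t^{\Delta(I)-1}\;,
\ee
which proves \eqref{tree} if $c_1\geq6c_2$.

\subsection{Summing the clusters}

In \eqref{gauss}, the sum over charges equals $\sum_{\cP}\prod_{J\in\cP}v(J)$, where $v(J)=\sum_qu_t(J)\,e^{i\sum_Jq_i\Phi(z_i)}$. Passing from $B_\nu$ to $\widehat B_\nu$ subtracts $2w(y-y')$ from each block that consists of two energy operators, and changes nothing else. The dipole part of that block becomes
\be
2b_t(y-y')\cos\big(\Phi(y)-\Phi(y')\big)-2w(y-y')\;.
\ee
Use $2(1-\cos a)\leq a^2$ and $\int|\Phi(y+z)-\Phi(y)|^2d^2y\leq|z|^2\int|\nabla\Phi|^2$. By \eqref{dipole}, the $L^1$ norm of the dipole part is at most $2\pi\ln(1/t)+c+c\,t\int|\nabla\Phi|^2$.

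Now take absolute values, integrate, and sum with weights $r^nM^k/(n!\,k!)$. The sum over partitions exponentiates into a sum over single blocks. By \eqref{tree} and \eqref{range}, everything except the dipoles contributes at most
\be
{1\over t}\sum_{N\geq1}{N^{N-2}c_1^{N-1}\over N!}\big(2Mt^{1/2}+2rt^{7/8}\big)^N\leq{1\over t}\sum_{N\geq1}(4e\,c_0c_1)^N\leq{1\over t}
\ee
to the exponent, if $c_0$ is small enough. The dipoles come with weight $M^2/2$, and $M^2t\leq c_0^2$. Decreasing $c_0$ again if needed, the left-hand side of \eqref{gasbound} is at most
\be
e^{\pi M^2\ln(1/t)+c/t}\;{\sqrt2\,\pi\over\kappa}\sum_\omega e^{-\pi|\omega|^2/2}\;{\mathbb E}\exp\Big({1\over16\pi}\int_{\cT}|\nabla\Phi|^2\Big)\;.
\ee
Here $\int|\nabla\Phi|^2=\int|\nabla\varphi|^2+4\pi^2|\omega|^2$. The Gaussian average is
\be
\prod_{\omega'\neq0}\Big(1-{\textstyle{1\over2}}e^{-4\pi^2t|\omega'|^2}\Big)^{-1/2}\leq e^{g_t(0)/8\pi}\leq e^{c/t}\;.
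\ee
The remaining sum is $\sum_\omega e^{-\pi|\omega|^2/4}\leq c\,\ell^{-2}$. The product formula for $\eta$ in the fundamental domain gives $1/\kappa\leq c\,e^{\pi/(6\ell^2)}$. Both are at most $e^{c/t}$, which proves \eqref{gasbound}.

\section{The square root has no branch points}
\label{pfaff}

Fix $\nu$ and distinct points $x_i$. In this appendix, $K$ denotes constants that may depend on them and on $\Lambda$. Let $\rho(y)=1+\sum_id(y-x_i)^{-1/2}$, which is square integrable.

\subsection{The propagator}

The first step is the bound
\be \label{kernel}
\Big||A_{11}(y,y')|-{1\over d(y-y')}\Big|+|A_{12}(y,y')|\leq K\rho(y)\rho(y')\;.
\ee
By compactness it is enough to prove it locally. The most singular case is when both points are close to the same spin, which we put at the origin. By (ii), the function
\be
f(y,y')=\sqrt y\sqrt{y'}\,A_{11}(y,y')-{y+y'\over2(y-y')}
\ee
is single-valued, and holomorphic on a small disc in each variable when the other is nonzero. By Hartogs' theorem it is continuous, hence bounded, on a product of two circles of different radii. The maximum principle, applied in each variable in turn, shows that $f$ is bounded inside.

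Choose the roots so that $|\sqrt y-\sqrt{y'}|\leq|\sqrt y+\sqrt{y'}|$. Then $|y+y'-2\sqrt y\sqrt{y'}|\leq|y-y'|$, and dividing $f$ by $\sqrt y\sqrt{y'}$ gives \eqref{kernel} for $A_{11}$. The other cases are the same, with a square root included only for a point near a spin, a pole subtracted only if there is one, and $\bar y'$ in place of $y'$ for $A_{12}$.

The two kernels in \eqref{zeromode} also satisfy \eqref{kernel}, with $\rho=1$. The argument below applies to each of them, so it covers the periodic sector without spins as well.

\subsection{The Pfaffian}

Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $\cK$ be the operator on $L^2(\cT)\otimes{\mathbb C}^2$ with kernel
\be
\cK(y,y')=\Omega^{-1}\sqrt{m(y)}\,A(y,y')\sqrt{m(y')}\;.
\ee
Any measurable choice of signs will do, since each point carries two fermions. The connected parts of a Pfaffian are closed loops, so as a formal series
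\be \label{loops}
\ln{F_\nu(x;\zeta m)\over C_\nu(x)}=\sum_{j\geq1}{(-1)^{j+1}\over2j}\,\zeta^j\,\Tr\cK^j\;.
\ee
Here $\Tr\cK^j$ stands for the cyclic integral, and the subtraction \eqref{sub} affects only $j=2$.

All these integrals converge absolutely by \eqref{kernel}. For $j=1$ the integrand is at most $K\rho^2$. For $j=2$ the subtracted connected function is $|A_{11}|^2-w+A_{12}A_{21}$, which is at most $K(\rho\rho'/d+\rho^2\rho'^2)$ in modulus, where $\rho'=\rho(y')$. This is integrable, since convolution with $1/d$ is a bounded operator on $L^2$. For $j\geq3$, bound each factor by $K(1/d+\rho\rho')$. The term with only factors $1/d$ converges, because the convolution of two of them has just a logarithmic singularity. The other terms are products of matrix elements of bounded operators between two vectors $\rho$. Since $\widehat C_\nu$ is a finite sum of products of connected parts, it is absolutely integrable in $y$.

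The same bound shows that $\cK^\dagger\cK$ has a square integrable kernel. So $\cK$ belongs to the Schatten class with norm $\|\cK\|_4=(\Tr(\cK^\dagger\cK)^2)^{1/4}$, and for $j\geq4$ the cyclic integrals are operator traces. The terms $j\leq3$ in \eqref{loops} form a polynomial. It remains to show that the exponential $E(\zeta)$ of the terms $j\geq4$ is entire.

Project $\cK$ onto the first $N$ elements of a real orthonormal basis of $L^2(\cT)$, to obtain $\cK_N$ and the corresponding $E_N$. The matrix $\Omega\cK_N$ is antisymmetric, so
\be
\det(1+\zeta\cK_N)=\big(\Pf(\Omega+\zeta\,\Omega\cK_N)\big)^2\;.
\ee
Thus $E_N$ is a polynomial times the exponential of a cubic polynomial, and in particular it is entire. Its square is the regularized determinant $\det_4(1+\zeta\cK_N)$. The standard bound $|\det_4(1+X)|\leq\exp(c\|X\|_4^4)$ (\cite{Simon}, Ch.\ 9) gives $|E_N(\zeta)|\leq\exp(c|\zeta|^4\|\cK\|_4^4)$, uniformly in $N$. Since $\|\cK_N-\cK\|_4\to0$, the Taylor coefficients of $E_N$ converge to those of $E$. So these obey the same Cauchy estimates on every circle, and $E$ is entire. This proves \eqref{entire}.

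\section{A lower bound at zero mass}
\label{lower}

Fix $\Lambda$, and let $n=N^2$ with $N$ even. Cut the torus into $N\times N$ equal cells, and keep only configurations with one spin in each cell. They have total volume $n!/n^n\geq e^{-n}$. In \eqref{B}, keep only one checkerboard assignment of charges. The sum $\sum_\nu e^{-G(\nu+z)}$ is continuous and positive on $\cT$, so
\be
\sum_\nu C_\nu(x)\geq\Big(\sum_\nu B_\nu(x)\Big)^{1/2}\geq e^{-O(n)}\exp\Big(-{1\over2}\sum_{i<j}q_iq_jG(x_i-x_j)\Big)\;.
\ee
By Jensen's inequality, the average of the right-hand side over the cells is at least its value with $G(x_i-x_j)$ replaced by its average $\bar G_{ij}$ over cells $i$ and $j$. The exponent becomes
\be
-{1\over4}\sum_{i,j}q_iq_j\bar G_{ij}+{1\over16}\sum_i\bar G_{ii}\;.
\ee
The first sum is the Coulomb energy of a charge density $\pm n/2$ with zero mean and period lattice $2\Lambda/N$. Its Fourier modes have $|\omega|\geq N\ell/2$, so by Parseval's identity the sum is $O(n^2/N^2)=O(n)$. In the second sum, $\bar G_{ii}=\ln n+O(1)$ by \eqref{kappa}. Dividing by $n!$,
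\be
Z_{0,n}\geq e^{-O(n)}\,n^{-15n/16}\;,
\ee
which matches \eqref{coeffbound}.

\end{document}
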